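\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centertableaux]{ytableau}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\crc}[1]{\overline{#1}}
\newcommand{\blft}{\mathrm{blft}}
\newcommand{\mix}{\mathrm{m}}
\newcommand{\CT}{\mathrm{CT}}

\title{The hook Kronecker rule by jeu de taquin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Blasiak's rule for the Kronecker coefficients $g_{\lambda\mu\nu}$ in which $\mu$ is a hook. The rule rests on his theorem that the ordinary tableau $T^\blft$ attached to a colored tableau $T$ does not depend on whether the southwest corner of $T$ is barred. We prove this by converting the entries smaller than the corner in one direction and the entries larger than the corner in the other. The theorem can then be read off from column words. The argument uses only the fact that jeu de taquin preserves Knuth equivalence. It applies to all colored tableaux, Yamanouchi or not, of straight or skew shape.
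\end{abstract}
\maketitle

\section{Introduction}

Write $M_\lambda$ for the irreducible complex representation of the symmetric group $\mathcal S_n$ indexed by a partition $\lambda$ of $n \geq 1$. The number of copies of $M_\nu$ in $M_\lambda\otimes M_\mu$ is the \emph{Kronecker coefficient} $g_{\lambda\mu\nu}$. Lascoux \cite{Lascoux} found a combinatorial rule for this number when two of the partitions are hooks, and Blasiak \cite{Blasiak} found one that requires only a single hook, $\mu(d):=(n-d,1^d)$. The purpose of this paper is to give a short proof of Blasiak's rule.

The rule counts \emph{colored tableaux}, whose letters come from the alphabet $\crc1<1<\crc2<2<\cdots$. Haiman's \emph{conversion} \cite{Haiman} turns such a tableau $T$ into a tableau $T^\prec$ for the order in which all barred letters come first. If we transpose the barred part of $T^\prec$, erase its bars, and multiply it by the unbarred part in the plactic monoid, we obtain an ordinary tableau $T^\blft$. Let $Z_\lambda$ be the tableau of shape $\lambda$ that has only $i$'s in row $i$.

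\begin{theorem}[Hook Kronecker Rule I {\cite[Theorem 3.5]{Blasiak}}]\label{t intro}
For partitions $\lambda,\nu$ of $n$ and $0\le d\le n-1$, the coefficient $g_{\lambda\,\mu(d)\,\nu}$ counts the colored tableaux $T$ of shape $\nu$ such that $T^\blft=Z_\lambda$, exactly $d$ entries are barred, and the southwest corner is unbarred.
\end{theorem}

Without the condition on the corner, the Littlewood--Richardson rule gives the count $g_{\lambda\,\mu(d)\,\nu}+g_{\lambda\,\mu(d-1)\,\nu}$. The two terms are separated by the main result of \cite{Blasiak}:
\begin{equation}\label{e main}
\text{\emph{unbarring the southwest corner of $T$ does not change $T^\blft$.}}
\end{equation}
The difficulty is that changing the corner alters the routes taken by other letters during the conversion.

Blasiak proves \eqref{e main} by lifting the change of corner, through mixed insertion, to an operator on words, which he identifies by an induction in five steps. The simplest previous proof of Theorem \ref{t intro} known to us is that of Liu \cite{Liu}. He defines a reading word that is insensitive to the color of the corner. He then follows the ballot inequalities for this word through each stage of the conversion, by analyzing ribbons and counting letters in columns. This has the merit, which our proof does not share, of testing the condition $T^\blft=Z_\lambda$ without conversion. It gives \eqref{e main} only for tableaux satisfying that condition, as conversion can change the Knuth class of his word \cite[Remark 3.4]{Liu}. Blasiak and Liu \cite{BL} reprove Liu's rule with noncommutative super Schur functions, and Hayashi \cite{Hayashi} gives a different rule in terms of Zelevinsky's pictures.

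Our proof of \eqref{e main} does not follow the conversion at all. The Knuth class of the unbarred part of $T^\prec$ can be read in \emph{any} order in which the unbarred letters are consecutive. We therefore move the barred entries smaller than the corner to the beginning of the order, and those larger than the corner to the end. Neither step involves the corner. If the corner is an unbarred $x$, the unbarred letters are now consecutive and their column word begins with $x$. If it is $\crc x$, we move it out of the way by sliding it up the first column, and we obtain the same word without its initial $x$. The barred part is handled in the same way, and \eqref{e main} follows.

This choice of order is the new ingredient. The background on conversion is due to Haiman \cite{Haiman} and Benkart--Sottile--Stroomer \cite{BSS}. The deduction of the rule from \eqref{e main} is Blasiak's, and so is the observation that one letter passes between the two factors of $T^\blft$, which he derives in \cite[\S4.3]{Blasiak} from his operator on words.

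Section \ref{s background} sets up colored tableaux and conversion. Section \ref{s counting} deduces from \eqref{e main} a statement containing Rules I, II, and IV of \cite{Blasiak}, and Section \ref{s corner} proves \eqref{e main}. Section \ref{s words}, which is not needed for Theorem \ref{t intro}, recovers the formulations in terms of mixed insertion, including Rule III. No result of \cite{Blasiak, BL, Liu} is assumed.

\section{Colored tableaux and conversion}\label{s background}

We recall the classical facts we need (\S\ref{ss plactic}) and then define the objects in Theorem \ref{t intro} (\S\ref{ss colored}--\ref{ss blft}). Nothing in this section is new.

\subsection{Ordinary tableaux}\label{ss plactic}
Shapes are drawn in the English convention and may be skew. The transpose of $\theta$ is $\theta'$, and $\theta\oplus\eta$ is the shape formed by placing $\eta$ strictly northeast of $\theta$. An \emph{ordinary tableau} is a semistandard tableau with positive integer entries. The \emph{column word} of a filling lists its columns from west to east, each read from south to north. The \emph{row word} lists its rows from south to north, each read from west to east. We write $\sim$ for Knuth equivalence and $P(w)$ for the Schensted insertion tableau of $w$. The following facts are standard; see \cite[Chapters 1, 2, 5]{Fulton} and \cite[Chapter 7 and Appendix 1]{Stanley}.

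\begin{itemize}
\item[(J1)] The row and column words of an ordinary tableau are Knuth equivalent. A jeu de taquin slide, in either direction, takes an ordinary tableau to an ordinary tableau and preserves the Knuth class of these words.
\item[(J2)] Slides and Schensted insertion commute with standardization, that is, with numbering the copies of each letter from left to right.
\item[(J3)] (Littlewood--Richardson rule) If $A$ is any ordinary tableau of partition shape $\lambda$, then exactly $\langle s_\theta,s_\lambda\rangle$ ordinary tableaux of shape $\theta$ rectify to $A$.
\end{itemize}

\subsection{Colored tableaux}\label{ss colored}
Letters come in two \emph{colors}, barred and unbarred. The \emph{natural order} and the \emph{small bar order} are
\[
\crc1<1<\crc2<2<\cdots \qquad\text{and}\qquad \crc1\prec\crc2\prec\cdots\prec1\prec2\prec\cdots.
\]
A \emph{colored tableau} for one of these orders is a filling of a shape with weakly increasing rows and columns, in which no unbarred letter is repeated in a column and no barred letter is repeated in a row. The order is $<$ unless we say otherwise.

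We number the copies of each unbarred letter from west to east and the copies of each barred letter from north to south. The numbered copies are called \emph{entries}. They are distinct, and the numbers break ties, so rows and columns become strictly increasing.

\subsection{Conversion}\label{ss conversion}
A \emph{shuffle} of a set of entries is a total order that agrees with the given order on each color separately. A \emph{shuffle tableau} consists of a shuffle and a filling of a shape by the entries, increasing along rows and columns for that shuffle.

\begin{definition}
Let $\alpha,\beta$ be entries of opposite colors that are consecutive in the shuffle of a shuffle tableau. To \emph{switch} them, reverse their order in the shuffle and, if their cells share an edge, exchange them in the filling.
\end{definition}

The result is a shuffle tableau, since any third entry compares in the same way with $\alpha$ and with $\beta$. Repeating a switch undoes it. The entry that becomes earlier in the shuffle either stays where it is or moves one cell north or west.

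Suppose that $\alpha$ immediately precedes an interval $I$ of the shuffle, all of whose entries have the other color. As $\alpha$ is switched past the entries of $I$ in turn, it is repeatedly exchanged with the smaller of its south and east neighbors in $I$. Thus, in this direction or the reverse,
\begin{equation}\label{e slide}
\text{\emph{switching $\alpha$ past $I$ performs a slide on the subtableau formed by $I$,}}
\end{equation}
with $\alpha$ as the hole. We allow slides that move nothing.

\begin{proposition}[\cite{Haiman, BSS}]\label{p conversion}
\leavevmode
\begin{enumerate}
\item[(i)] For a shuffle tableau $S$, all sequences of switches that end in the order $\prec$ give the same result, denoted $S^\prec$.
\item[(ii)] If the shuffle of $T$ is $<$, then $T$ is a correctly numbered colored tableau if and only if $T^\prec$ is. Hence $T\mapsto T^\prec$ is a bijection from colored tableaux for $<$ to colored tableaux for $\prec$.
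\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is the usual diamond argument (cf.\ \cite[\S2.3]{Liu}). Call a switch \emph{forward} if it makes a barred entry earlier. Two different forward switches available in $S$ involve four different entries, so they commute. By induction on the number of pairs that are out of order for $\prec$, all maximal sequences of forward switches from $S$ have the same result $S^\prec$. Every switch is a forward switch or the inverse of one, so no switch changes $S^\prec$.

For (ii), compute $T^\prec$ by moving the barred entries one at a time, smallest first. By \eqref{e slide}, the copies of any one unbarred letter undergo a sequence of slides. By (J2), they run from west to east in $T$ if and only if they do so in $T^\prec$. Moving the unbarred entries instead, largest first, gives the transposed statement for barred letters. The map is bijective because switches are invertible.
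\end{proof}

The first of these two procedures is the conversion denoted $T(<\,\to\,\prec)$ in \cite{Blasiak}.

\subsection{The operator ${}^\blft$}\label{ss blft}
We extract two ordinary words from the column word of a shuffle tableau $S$, forgetting the numbering of copies:
\begin{align*}
u(S)&:=\text{the subword of unbarred letters},\\
b(S)&:=\text{the subword of barred letters, reversed and with bars erased}.
\end{align*}
For a colored tableau $T$, the word $u(T^\prec)$ is the column word of the unbarred part of $T^\prec$, and $b(T^\prec)$ is the row word of the transpose of its barred part. So the tableau described in the introduction is
\[
T^\blft:=P\big(b(T^\prec)\,u(T^\prec)\big).
\]

\section{The rule for one hook shape}\label{s counting}

Here we reduce the rule to \eqref{e main}, following \cite[\S3]{Blasiak}. Fix a shape $\theta=\nu/\kappa$ with $n$ cells, a partition $\lambda$ of $n$, and any ordinary tableau $A$ of shape $\lambda$. With $*$ denoting the internal product of symmetric functions, put
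\[
g_d:=g_{\lambda\,\mu(d)\,\theta}=\langle s_\lambda*s_{\mu(d)},s_\theta\rangle=\langle s_{\mu(d)}*s_\theta,s_\lambda\rangle \qquad (0\le d\le n-1).
\]
We set $s_{\mu(-1)}:=0$ and $g_{-1}:=0$.

\subsection{Counting colored tableaux}
Let $\CT_{A,d}(\theta)$ be the set of colored tableaux $T$ of shape $\theta$ that have $d$ barred entries and satisfy $T^\blft=A$.

\begin{proposition}\label{p count}
For $0\le d\le n-1$, we have $|\CT_{A,d}(\theta)|=g_d+g_{d-1}$.
\end{proposition}

\begin{proof}
Convert $T$ to $T^\prec$ and transpose the barred part. By Proposition \ref{p conversion} (ii), this identifies $\CT_{A,d}(\theta)$ with the set of ordinary tableaux that rectify to $A$ and have shape $(\rho/\kappa)'\oplus(\nu/\rho)$, where $\rho$ ranges over the partitions with $\kappa\subseteq\rho\subseteq\nu$ and $|\rho/\kappa|=d$. By (J3),
\[
|\CT_{A,d}(\theta)|=\sum_\rho\big\langle s_{(\rho/\kappa)'}\,s_{\nu/\rho},\,s_\lambda\big\rangle .
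\]
Littlewood's identity \cite{Littlewood}, extended linearly to skew shapes, states that
\[
(fh)*s_{\nu/\kappa}=\sum_\rho (f*s_{\rho/\kappa})(h*s_{\nu/\rho})
\]
for $f$ and $h$ homogeneous of degrees $d$ and $n-d$. Take $f=s_{(1^d)}$ and $h=s_{(n-d)}$. The right side becomes $\sum_\rho s_{(\rho/\kappa)'}\,s_{\nu/\rho}$, and $fh=s_{\mu(d)}+s_{\mu(d-1)}$ by Pieri's rule.
\end{proof}

\subsection{Separating the two coefficients}
The \emph{southwest corner} of $\theta$ is the westernmost cell of its southernmost row. No cell of $\theta$ lies further south or further west. Since $\crc x$ and $x$ are consecutive for $<$, and $\crc x$ may repeat in a column while $x$ may repeat in a row, barring or unbarring this corner takes colored tableaux to colored tableaux.

\begin{theorem}[{\cite[Theorem 3.3 and \S5.2]{Blasiak}}]\label{t corner}
Let $T_+$ be a colored tableau of shape $\theta$ with southwest corner $\crc x$, and let $T_-$ be obtained by changing this corner to $x$. Then $T_+^\blft=T_-^\blft$.
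\end{theorem}

The proof is in Section \ref{s corner}.

\begin{corollary}[Hook Kronecker Rules I, II, IV]\label{c rule}
For $0\le d\le n-1$, exactly $g_{\lambda\,\mu(d)\,\theta}$ tableaux in $\CT_{A,d}(\theta)$ have an unbarred southwest corner.
\end{corollary}

\begin{proof}
Let $r_d$ be the number of such tableaux, and let $r_{-1}=0$. By Theorem \ref{t corner}, exactly $r_{d-1}$ tableaux in $\CT_{A,d}(\theta)$ have a barred corner. Proposition \ref{p count} gives $r_d+r_{d-1}=g_d+g_{d-1}$, so $r_d=g_d$ by induction.
\end{proof}

Theorem \ref{t intro} is the case $A=Z_\lambda$, $\kappa=\varnothing$. Rule II is the case where $A$ is standard and $\kappa=\varnothing$, and Rule IV is the case $A=Z_\lambda$ with $\kappa$ arbitrary.

\section{Changing the color of the southwest corner}\label{s corner}

We first note that the two factors of $T^\blft$ can be read in orders other than $\prec$.

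\begin{lemma}\label{l interval}
Let $S$ be obtained from a colored tableau $T$ by switches. If the unbarred entries form an interval in the shuffle of $S$, then $u(S)\sim u(T^\prec)$. If the barred entries form an interval, then $b(S)\sim b(T^\prec)$.
\end{lemma}

\begin{proof}
By Proposition \ref{p conversion} (i), $S^\prec=T^\prec$. In the first case we reach $S^\prec$ by switching the barred entries that follow the interval past it, one at a time. By \eqref{e slide}, the unbarred parts of $S$ and $T^\prec$ differ by slides, and (J1), (J2) apply. In the second case, switch the unbarred entries that precede the interval past it, and transpose.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t corner}]
The corner holds the last copy of $\crc x$ in $T_+$ and the first copy of $x$ in $T_-$, so the two tableaux order their cells in the same way. Call the other entries \emph{small} or \emph{large} according as they come before or after the corner. A switch of two small entries, or of two large entries, does not involve the corner and has the same effect on both tableaux.

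Use such switches to reach the shuffle
\begin{equation}\label{e order u}
(\text{small barred})\ (\text{small unbarred})\ (\text{corner})\ (\text{large unbarred})\ (\text{large barred}).
\end{equation}
The resulting tableaux $S_+$ and $S_-$ still differ only in the color of the corner. The corner comes first in the column word, so $u(S_-)=x\,u(S_+)$. The unbarred entries of $S_-$ form an interval. Those of $S_+$ will do so once we switch the corner entry $\crc x$ past the small unbarred entries. In these switches $\crc x$ can move only north or west, and it starts in the westernmost column. So it is only ever exchanged with the entry directly above it, which leaves the word $u(S_+)$ unchanged. Lemma \ref{l interval} now gives
\begin{equation}\label{e u}
u(T_-^\prec)\sim u(S_-)=x\,u(S_+)\sim x\,u(T_+^\prec).
\end{equation}

Now reverse the roles of the colors. Starting again from $T_+$ and $T_-$, pass to tableaux $R_+$ and $R_-$ with the shuffle
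\[
(\text{small unbarred})\ (\text{small barred})\ (\text{corner})\ (\text{large barred})\ (\text{large unbarred}).
\]
Since $b$ is read backward, $b(R_+)=b(R_-)\,x$. The barred entries of $R_+$ form an interval. Those of $R_-$ will do so once we switch the corner entry $x$ past the small barred entries. As before, $x$ moves only north, which leaves $b(R_-)$ unchanged. Hence
\begin{equation}\label{e b}
b(T_+^\prec)\sim b(R_+)=b(R_-)\,x\sim b(T_-^\prec)\,x.
\end{equation}

By \eqref{e b} and \eqref{e u},
\[
b(T_+^\prec)\,u(T_+^\prec)\ \sim\ b(T_-^\prec)\,x\,u(T_+^\prec)\ \sim\ b(T_-^\prec)\,u(T_-^\prec).\qedhere
\]
\end{proof}

\begin{example}
In the tableaux below $x=4$, and the shuffle \eqref{e order u} for $S_+$ is $\crc2,1,3,\crc4,6,7,\crc5,\crc8$.
\ytableausetup{boxsize=1.35em}
\[
T_+=\begin{ytableau}1&\crc2&6\\3&\crc5&\crc8\\ \crc4&7\end{ytableau}\qquad
S_+=\begin{ytableau}\crc2&1&6\\3&7&\crc8\\ \crc4&\crc5\end{ytableau}\qquad
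T_+^\prec=\begin{ytableau}\crc2&\crc5&\crc8\\ \crc4&1&6\\3&7\end{ytableau}
\]
\[
T_-=\begin{ytableau}1&\crc2&6\\3&\crc5&\crc8\\4&7\end{ytableau}\qquad
S_-=\begin{ytableau}\crc2&1&6\\3&7&\crc8\\4&\crc5\end{ytableau}\qquad
T_-^\prec=\begin{ytableau}\crc2&\crc8&1\\ \crc5&3&6\\4&7\end{ytableau}
\]
The tableaux on the right differ in five cells, while those in the middle differ only in the corner. Here $u(T_+^\prec)=3716$ and $b(T_-^\prec)=825$. Relations \eqref{e u} and \eqref{e b} say that $47361\sim4\cdot3716$ and $8524\sim825\cdot4$.
\end{example}

\section{The rule in terms of colored words}\label{s words}

The tableaux of Theorem \ref{t intro} are also described in \cite{Blasiak} as mixed insertion tableaux. For completeness, we derive that description and Rule III from Haiman's theorems, by the argument of \cite[\S2.7]{Blasiak}.

Fix a set of entries and a shuffle, and let $w$ be a word using each entry once. \emph{Mixed insertion} inserts the entries of $w$ from left to right, an unbarred entry into the first row and a barred entry into the first column. Bumping is as in Schensted's algorithm, except that a bumped entry goes to the next row if it is unbarred and to the next column if it is barred. Let $P_\mix(w)$ and $Q_\mix(w)$ be the insertion and recording tableaux. Haiman \cite[\S3]{Haiman} proves the following; for the last two statements see his Proposition 3.3 and Corollary 3.16.

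\begin{itemize}
\item[(H1)] The map $w\mapsto(P_\mix(w),Q_\mix(w))$ is a bijection onto the pairs consisting of a shuffle tableau for the given shuffle and a standard tableau of the same partition shape.
\item[(H2)] $P_\mix$ commutes with restriction to an initial segment of the shuffle.
\item[(H3)] Changing the shuffle by a switch changes $P_\mix(w)$ by that switch.
\end{itemize}

A \emph{colored word} may repeat letters. We insert it using the order $<$, after numbering the copies of each letter from left to right. Let $w_b$ be its barred subword with the bars erased, let $w_u$ be its unbarred subword, and put $w^\blft:=w_b\,w_u$.

\begin{proposition}\label{p words}
Mixed insertion is a bijection from colored words to pairs consisting of a colored tableau and a standard tableau of the same partition shape. Moreover, $P_\mix(w)^\blft=P(w^\blft)$.
\end{proposition}

\begin{proof}
Let $w$ be any word in distinct entries, and let $T=P_\mix(w)$ for the order $<$. By (H3) and (H2), the barred part of $T^\prec$ is, apart from the bars, the transpose of $P(w_b)$. Likewise, if we switch $T$ to the shuffle in which the unbarred entries come first, its unbarred part becomes $P(w_u)$. By \eqref{e slide}, the unbarred part of $T^\prec$ therefore rectifies to $P(w_u)$.

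It follows from (J2) and Proposition \ref{p conversion} (ii) that the copies of each letter occur in order in $w$ if and only if $T$ is a correctly numbered colored tableau. So (H1) restricts to the stated bijection. For such $w$ we have $b(T^\prec)\sim w_b$ and $u(T^\prec)\sim w_u$, whence $T^\blft=P(w^\blft)$.
\end{proof}

An ordinary word $y$ is Yamanouchi of content $\lambda$ exactly when $P(y)=Z_\lambda$. Thus the colored tableaux of partition shape with $T^\blft=Z_\lambda$ are the mixed insertion tableaux of the words $w$ for which $w^\blft$ is Yamanouchi of content $\lambda$. These are the \emph{colored Yamanouchi tableaux} of \cite{Blasiak}. Combining Proposition \ref{p words} with Corollary \ref{c rule} also gives the remaining rule.

\begin{corollary}[Hook Kronecker Rule III]
Let $A$ and $B$ be standard tableaux whose shapes $\lambda$ and $\nu$ are partitions of $n$, and let $0\le d\le n-1$. Then $g_{\lambda\,\mu(d)\,\nu}$ counts the colored words $w$ with $d$ barred letters such that $P(w^\blft)=A$, $Q_\mix(w)=B$, and the southwest corner of $P_\mix(w)$ is unbarred.
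\end{corollary}

\end{document}
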